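\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{\mathbf 1}

\title{Planar strong polarization via one unitary matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambrus proved in his thesis that for any $n$ points $z_1,\dots,z_n$ of the unit
circle, some point $z$ of the circle satisfies
\[
\sum \frac{1}{|z-z_j|^2}\le \frac{n^2}{4}.
\]
This is the planar case of the strong polarization inequality. We prove it in a
few lines, by taking $z$ to be an eigenvalue of the product of
$\mathrm{diag}(z_1,\dots,z_n)$ and a reflection. The only tool is an
orthonormal basis of eigenvectors. The same basis also determines the extremal
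configurations.
\end{abstract}

The strong polarization inequality says that unit vectors
$u_1,\dots,u_n\in\R^d$ always admit a unit vector $v\in\R^d$ with
\begin{equation}\label{strong}
\sum_{j=1}^n\frac{1}{\la u_j,v\ra^2}\le n^2 .
\end{equation}
The constant is already sharp for $d=2$. That case is the main result of the
first chapter of Ambrus's thesis \cite[Theorem~1.12]{thesis}, and it is the
subject of this note.

Section~\ref{history} reviews the existing proofs. In Section~\ref{tools} we
pass to the unit circle and recall the one fact that we need. The proof is in
Section~\ref{planar}. In Section~\ref{remarks} we derive the case of equality
and a weighted version, and relate the argument to the earlier ones.

\section{History}\label{history}

The real polarization problem goes back to the work of Ryan and Turett
\cite{rt} and of Ben\'itez, Sarantopoulos and Tonge \cite{bst} on products of
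linear functionals. It asks for a unit vector $v$ with
$\prod|\la u_j,v\ra|\ge n^{-n/2}$. Ball and Frenkel proposed \eqref{strong} as
a strengthening; see \cite[Conjecture~1.3]{thesis}.

The thesis settles the planar case twice. The first proof shows that a locally
extremal configuration gives rise to an equioscillating rational function, and
then analyses this function. The second reformulates the problem in terms of
ellipsoids, and counts zeroes against a Chebyshev polynomial. Hardin, Kendall
and Saff \cite{hks} later proved that equally spaced points are optimal for
every decreasing convex potential on the circle.

The shortest earlier proof that we know of is due to Ambrus, Ball and Erd\'elyi
\cite[Section~4]{abe}. For $z_j=e^{it_j}$, they consider
$f(t)=\prod\sin\frac{t-t_j}{2}$. At a maximum point of $|f|$, the sum to be
estimated equals $|f''/f|$, and two applications of Bernstein's inequality for
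functions of exponential type $n/2$ bound this by $n^2/4$. The constant is thus
taken from another sharp extremal theorem, which in turn is usually proved by
counting zeroes or by an interpolation formula.

In 2026, Mart\'inez and Ortega-Moreno \cite{mo1} proved \eqref{strong} in every
dimension, using the Euler--Jacobi vanishing theorem. Galicer, Ortega-Moreno
and Pinasco \cite{gop} added weights, and further proofs and extensions
followed \cite{og,mo2,iso}. Building on these, Ambrus \cite{elem} gave an
elementary proof. He perturbs the Gram matrix to make it non-singular, solves
an optimisation problem in each of the $2^n$ orthants, and interpolates
multi-affine polynomials at the solutions by means of a determinant identity.

The proof below is confined to the plane, but it needs much less. It involves
no derivatives, no zero counting, no interpolation and no limiting argument,
and coinciding points require no separate treatment. The constant comes from
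the pigeonhole principle.

The matrix that we use is of a classical type. Rank one unitary perturbations,
and the form of their eigenvectors, are well known from the work of Clark
\cite{clark}; see also Simon \cite{simon}. A similar matrix, with a projection
in place of our reflection, is a standard tool for locating the critical points
of polynomials \cite{pereira,cn}. What appears to be new is the application to
the polarization problem. None of the results cited in this section is used in
our proofs.

\section{Linear algebraic tools}\label{tools}

Identify $\R^2$ with $\C$, and let $T$ be the unit circle. For $u_j,v\in T$,
put $z_j=u_j^2$ and $z=-v^2$. Then
\[
|z-z_j|=|v\bar u_j+\bar v u_j|=2\,|\la u_j,v\ra|,
\]
and $z$ runs through $T$ as $v$ does. Hence the case $d=2$ of \eqref{strong} is
equivalent to the bound $n^2/4$ for the minimum on $T$ of
\[
G(z)=\sum_{j=1}^n\frac{1}{|z-z_j|^2},
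\]
where we set $G(z_j)=\infty$.

From now on, $\la x,y\ra=\sum x_j\bar y_j$ is the inner product of $\C^n$, and
$\1=(1,\dots,1)$. We need the spectral theorem for unitary matrices, whose
proof we recall for completeness.

\begin{lemma}\label{spectral}
A unitary operator $U$ on $\C^n$ has an orthonormal basis of eigenvectors, and
its eigenvalues lie on $T$.
\end{lemma}

\begin{proof}
Take any eigenvector $x$. Its eigenvalue has modulus $1$, since $U$ preserves
norms. As $U$ also preserves orthogonality, it maps $x^\perp$ into itself, and
we conclude by induction on the dimension.
\end{proof}

\section{The planar case}\label{planar}

\begin{theorem}[Ambrus \cite{thesis}]\label{main}
Let $z_1,\dots,z_n\in T$, with repetitions allowed. Then some $z\in T$
satisfies
\[
\sum_{j=1}^n\frac{1}{|z-z_j|^2}\le\frac{n^2}{4}.
\]
\end{theorem}

\begin{proof}
Let $U$ be the reflection of $\C^n$ in the hyperplane $\1^\perp$, followed by
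the multiplication of the $j$th coordinate by $z_j$ for every $j$:
\[
(Ux)_j=z_j\Big(x_j-\frac2n\la x,\1\ra\Big).
\]
Both steps are unitary, so $U$ has an orthonormal basis of eigenvectors
$x^{(1)},\dots,x^{(n)}$. Since
\begin{equation}\label{parseval}
\sum_{k=1}^n|\la x^{(k)},\1\ra|^2=\|\1\|^2=n,
\end{equation}
one of them, say $x$, has $|s|\ge1$, where $s=\la x,\1\ra$. Let $z\in T$ be its
eigenvalue. The equation $Ux=zx$ reads
\begin{equation}\label{eigen}
(z_j-z)\,x_j=\frac{2s}{n}\,z_j,\qquad j=1,\dots,n.
\end{equation}
The right hand side is not zero, so $z\ne z_j$ and
$1/|z-z_j|=n|x_j|/(2|s|)$. Squaring and summing, we get from $\|x\|=1$ that
\begin{equation}\label{value}
\sum_{j=1}^n\frac{1}{|z-z_j|^2}=\frac{n^2}{4|s|^2},
\end{equation}
which is at most $n^2/4$.
\end{proof}

\section{Remarks about the linear algebraic proof}\label{remarks}

Write $w_k$ for the eigenvalue of $x^{(k)}$, and put $s_k=\la x^{(k)},\1\ra$.
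Equation \eqref{eigen} holds for every vector of the basis, and \eqref{value}
holds whenever $s_k\ne0$. This is enough to recover the characterisation of the
extremal configurations from \cite{thesis,abe}.

\begin{prop}\label{extremal}
The minimum of $G$ on $T$ equals $n^2/4$ if and only if $z_1,\dots,z_n$ are the
$n$ solutions of $z^n=c$ for some $c\in T$.
\end{prop}

\begin{proof}
Let $P(z)=\prod(z-z_j)=\sum a_mz^m$ and $Q(z)=zP'(z)$, so that
$Q/P=\sum z/(z-z_j)$. For $a,b\in T$ we have $|a-b|^2=-(a-b)^2/(ab)$.
Therefore, on $T\setminus\{z_1,\dots,z_n\}$,
\begin{equation}\label{gpq}
G=\sum_{j=1}^n\frac{-zz_j}{(z-z_j)^2}=z\Big(\frac QP\Big)'
 =\frac{zQ'}{P}-\Big(\frac QP\Big)^2 .
\end{equation}
If $P(z)=z^n-c$, this gives $G(z)=n^2/|z^n-c|^2$, whose minimum is $n^2/4$.

Conversely, suppose that $G\ge n^2/4$ on $T$. Then $|s_k|\le1$ for every $k$ by
\eqref{value}, and so \eqref{parseval} forces $|s_k|=1$ for every $k$. Thus
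$G(w_k)=n^2/4$, and by \eqref{eigen},
\[
x^{(k)}_j=\frac{2s_k}{n}\cdot\frac{z_j}{z_j-w_k}
 =\frac{2s_k}{n}\Big(1-\frac{w_k}{w_k-z_j}\Big).
\]
This formula has two consequences. First, the $w_k$ are distinct, since equal
eigenvalues would give parallel basis vectors. Second, summing over $j$ and
dividing by $s_k$ shows that $Q(w_k)/P(w_k)=n/2$. Now \eqref{gpq} yields
\[
w_kQ'(w_k)=\frac{n^2}{2}P(w_k)=nQ(w_k).
\]
Hence the polynomial $zQ'-nQ=\sum m(m-n)a_mz^m$, of degree less than $n$, has
$n$ distinct zeroes. It follows that $a_m=0$ for $0<m<n$, that is,
$P(z)=z^n+a_0$, where $|a_0|=\prod|z_j|=1$.
\end{proof}

Next, we explain the connection with the earlier proofs. If $s_k=0$, then
\eqref{eigen} shows that $w_k$ is one of the $z_j$, so $1/G(w_k)=0$. Hence
\eqref{parseval} and \eqref{value} combine, for any configuration, to
\[
\sum_{k=1}^n\frac{1}{G(w_k)}=\frac4n .
\]
In words, the harmonic mean of $G$ over the spectrum of $U$ is exactly $n^2/4$.
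The summation in the last proof shows that the eigenvalues with $s_k\neq0$ are
zeroes of $zP'-\frac n2P$. These are the local maximum points of $|P|$ on $T$,
which already appear in \cite[Section~1.4]{thesis} and \cite{abe}. For distinct
$z_j$, the displayed identity is the planar case of the averaging identities of
\cite{mo1,iso}, and \eqref{value} is an instance of the formula for the atoms
of a Clark measure. The simplification comes from obtaining the points as
eigenvalues: they lie on $T$ automatically, and the identity is Parseval's.

Finally, changing the mirror gives the planar case of the weighted inequality
of \cite{gop}.

\begin{prop}
Let $z_1,\dots,z_n\in T$, and let $p_1,\dots,p_n>0$ have sum $1$. Then some
$z\in T$ satisfies $\sum p_j^2/|z-z_j|^2\le1/4$.
\end{prop}

\begin{proof}
Put $e=(\sqrt{p_1},\dots,\sqrt{p_n})$, and consider the unitary operator given
by $(Ux)_j=z_j(x_j-2\la x,e\ra\sqrt{p_j})$. Let $(x^{(k)})$ be an orthonormal
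basis of eigenvectors with eigenvalues $w_k$, and set
\[
\sigma_k=\la x^{(k)},e\ra,\qquad b_k=\sum_j p_j|x^{(k)}_j|^2\ge 0 .
\]
Parseval's identity gives $\sum_k|\sigma_k|^2=1$ and $\sum_k|x_j^{(k)}|^2=1$
for each $j$, whence $\sum_kb_k=1$. Thus there is a $k$ with $\sigma_k\ne0$ and
$b_k\le|\sigma_k|^2$. For this $k$ we have
$(z_j-w_k)x^{(k)}_j=2\sigma_kz_j\sqrt{p_j}\neq0$ for every $j$, and so
\[
\sum_{j=1}^n\frac{p_j^2}{|w_k-z_j|^2}=\frac{b_k}{4|\sigma_k|^2}\le\frac14 .
\qedhere
\]
\end{proof}

\end{document}
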